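\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\dl}{\ensuremath{\mathsf{d}\ell\mathsf{PCF}}}
\newcommand{\PCF}{\ensuremath{\mathsf{PCF}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FP}{\mathbf{FP}_1}
\newcommand{\Nat}{\mathtt{Nat}}
\newcommand{\lin}{\multimap}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\mnu}{\mathbin{\dot-}}
\newcommand{\fc}[3]{\triangle_{#1}^{#2,#3}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\suc}{\mathtt{s}}
\newcommand{\pre}{\mathtt{p}}
\newcommand{\fix}{\mathtt{fix}\,}
\newcommand{\ifz}[3]{\mathtt{ifz}\ #1\ \mathtt{then}\ #2\ \mathtt{else}\ #3}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rl}[1]{\textup{(\textsf{#1})}}
\newcommand{\load}{\mathtt{load}}
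\newcommand{\dec}{\mathtt{dec}}
\newcommand{\nil}{\mathtt{nil}}
\newcommand{\push}{\mathtt{push}}

\begin{document}

\title[Linear Dependent Types and Polynomial-Time Indices]{Linear Dependent Types Are Relatively Complete Exactly When Their Indices Express Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dal Lago and Gaboardi proved that their type system \dl\ is relatively complete for programs and first-order functions when its index terms are interpreted by a universal equational program. We remove this hypothesis: the theorem holds for every equational program, the empty one included. We then restrict indices to an arbitrary language closed under basic arithmetic and bounded sums, and find the exact condition for completeness. All valid first-order specifications of results and costs are derivable if and only if the language defines the functions computable in polynomial time on unary inputs. The same condition suffices for typing functionals of any order along families of arguments. For arbitrary judgements at all types, derivability can be tested on numerical instances if and only if the language is closed under total NP search. No typing rule is added.
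\end{abstract}

\maketitle

\section{Introduction}

A program logic is relatively complete when it derives every true specification, given an oracle for the assertions used in proofs. Such a result comes with a proviso: the assertion language must be able to express the intermediate invariants~\cite{Cook}. For a type system that certifies resource bounds, the proviso deserves attention, since restricting the language of bounds is the natural way to make typability imply efficiency.

In the system \dl\ of Dal Lago and Gaboardi~\cite{DG}, \PCF\ types are annotated with \emph{index terms}, which describe values and count how often arguments are used. The function symbols in index terms are defined by an equational program $\EE$. The main theorem of~\cite{DG} says that every terminating program, and every total function on the natural numbers, has a typing that records its result, with a weight bounded by its running time on Krivine's machine. It is proved for a \emph{universal} $\EE$, and universality is presented there as necessary.

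In this paper we determine how expressive the indices have to be. Let $\dl(\LL)$ be the system with index terms restricted to a language $\LL$. We prove the following.
\begin{itemize}
\item \emph{Universality is not needed}: the completeness theorems of~\cite{DG} hold for every $\EE$, and they extend to partial functions of several arguments (Corollary~\ref{cor:every}).
\item \emph{An exact criterion for functions}: derivability in $\dl(\LL)$ coincides with validity for all first-order specifications if and only if $\LL$ defines all functions computable in polynomial time on unary inputs (Theorem~\ref{thm:main}). The programs themselves may be arbitrarily slow, and there is no slack in the cost. The same hypothesis gives exact typings of functionals of any order (Theorem~\ref{thm:functionals}).
\item \emph{An exact criterion for all judgements}: every judgement whose numerical instances are derivable is derivable in $\dl(\LL)$ if and only if $\LL$ is closed under total NP search (Theorem~\ref{thm:all}). This covers open terms, higher types and interval types. The full index language of any $\EE$ meets the condition.
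\end{itemize}
As a consequence, a single function symbol yields a fragment of \dl\ that types exactly the first-order \PCF\ programs running in polynomial time (Section~\ref{sec:icc}).

Our completeness proof keeps the two stages of~\cite{DG}, subject expansion and uniformization. We carry out the first in a system without indices, where its complexity can be measured, and the second with polynomial-time functions in place of a universal one. The converse implications are proved by reading functions off derivations.

\section{Indices and Completeness: An Informal Account}\label{sec:informal}

Take the running example of~\cite{DG},
$$\mathtt{dbl}=\fix f.\lambda x.\ifz{x}{\num0}{\suc(\suc(f\,\pre(x)))}.$$
On input $n$, the machine fetches the input $n+1$ times and $f$ exactly $n$ times. In the $j$-th recursive call it also fetches $j$ suspended predecessors. These counts appear in the judgement
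$$\vdash_{a+\sum_{b<a+1}b}\ \mathtt{dbl}:[b<a+1]\Nat[a]\lin\Nat[a+a].$$
Our results imply that it is derivable and that neither count can be lowered.\footnote{The example in \cite[Section 3.3]{DG} reports the weight $a$. It omits the summand $I$ of the application rule at the recursive call.}

The indices in a conclusion can be much simpler than those needed to derive it. Let $P$ be a term with a free variable $x$ that always returns $0$ or $1$, let $\Omega=\fix y.y$, and consider
\begin{equation}\label{eq:twice}
\lambda x.\ifz{P}{(\ifz{P}{\num0}{\Omega})}{\num0}.
\end{equation}
This term computes the constant $0$. A derivation must nevertheless show that $\Omega$ is unreachable, and the only way to do so is to write the value of $P$ into the type of the first guard. So if all polynomial-time programs are to be typable, the indices must define all polynomial-time predicates.

Slower programs need nothing more. A specification already contains an index term for the cost, and measured against that number the run is short. Every index in the derivation can therefore be a polynomial-time function of the indices in the conclusion.

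Arbitrary judgements bring in a new phenomenon. The assumption $z:[c<2a]\Nat[c\bmod 2]$ offers alternating zeros and ones, and a derivation may discard any of them. It can thus \emph{guess} a word, and its indices must then describe the guess. This is where NP search appears.

\section{\dl\ over an Index Language}

We first recall the system of~\cite{DG} and describe its numerical instances.

\subsection{Index Terms and Index Languages}

Index terms are given by
$$I,J,K::=a\mid \mathtt f(I_1,\dots,I_n)\mid \textstyle\sum_{a<I}J\mid \fc aIJ K.$$
Function symbols denote partial functions on $\NN$. They include $0$, $1$, $+$ and truncated subtraction $\mnu$. A sum is defined when its bound and the summands below the bound are. The \emph{forest cardinality} $\fc aIJK$ is the size of the forest of $J$ trees whose nodes are numbered in preorder from $I$ on, where node $a$ has $K$ children. Equivalently, it is the least $m$, if there is one, such that
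\begin{equation}\label{eq:forest}
J+\textstyle\sum_{b<m}K\{I+b/a\}=m.
\end{equation}
We write $I^\rho$ for the value of $I$ under an assignment $\rho$. A constraint $I\le J$ holds when both sides are defined and so ordered. For a finite set $\Phi$ of constraints on a finite set $\phi$ of variables, $\rho\models\Phi$ means that the assignment $\rho$ to $\phi$ satisfies them all.

An \emph{index language} $\LL$ is a set of index terms that contains the variables, $0$ and $1$, and is closed under $+$, $\mnu$, bounded sums and substitution. The set $\LL_\EE$ of all index terms over an equational program $\EE$ is one example; its terms without forest cardinalities form another. We say that $\LL$ \emph{defines} a function if some term of $\LL$ denotes it. A predicate $\theta$ is identified with its characteristic function $[\theta]$.

\begin{lem}[Bounded Arithmetic]\label{lem:arith}
Every index language defines multiplication, comparison, quotient and remainder. Definability is preserved by Boolean operations, bounded quantification, bounded counting, bounded minimization and definition by cases. In a definition by cases, only the selected term has to be defined.
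\end{lem}
\begin{proof}
We have $ab=\sum_{c<a}b$, $[a\le b]=1\mnu(a\mnu b)$ and $[\neg\theta]=1\mnu[\theta]$. Conjunction is a product, counting is a sum, and a bounded existential quantifier compares a count with $1$. The least $b<I$ satisfying $\theta$ is $\sum_{c<I}[\forall b\le c\,\neg\theta]$; this also gives quotient and remainder. For $c$ fresh, $\sum_{c<[\theta]}J$ equals $J$ when $\theta$ holds, and equals $0$ otherwise even if $J$ is undefined.
\end{proof}

Forest cardinalities add unbounded search to these operations.

\begin{lem}[Forests Perform Search]\label{lem:forest}
For every $\EE$, the language $\LL_\EE$ defines all partial recursive functions.
\end{lem}
\begin{proof}
The graph of a partial recursive $f$ is $\Sigma_1$, so $f(\vec a)=m$ iff $\exists z\,\theta(\vec a,m,z)$ for a bounded formula $\theta$ in addition and multiplication. Put
$$Z=\fc b01[\neg\exists m<b\,\exists z<b\;\theta].$$
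The tree described here is a path, which ends at the first $b$ that exceeds both components of a witness. So $Z$ is defined exactly when $f(\vec a)$ is, and $\sum_{m<Z}m\cdot[\exists z<Z\;\theta]$ defines $f$.
\end{proof}

Throughout the paper, \emph{numbers are written in unary}, both as inputs and outputs of algorithms and inside finite objects such as derivations. We write $\FP$ for the class of functions $\NN^k\to\NN$ computable in polynomial time in this sense. It is closed under composition and bounded sums.

\subsection{The Type System}

Terms and types are
\begin{align*}
t,u&::=x\mid\num n\mid\suc(t)\mid\pre(t)\mid\lambda x.t\mid tu\mid\ifz{t}{u}{u'}\mid\fix x.t,\\
\sigma,\tau&::=\Nat[I,J]\mid[a<I]\sigma\lin\tau,
\end{align*}
and $\Nat[I]$ stands for $\Nat[I,I]$. Each term comes with a fixed \PCF\ derivation, and the types given to its subterms refine their simple types. This loses nothing, as every \dl\ derivation decorates a \PCF\ derivation.

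A context $\Gamma$ assigns \emph{modal types} $[a<I]\sigma$ to variables; an absent variable has bound $0$. Modal types of the following shapes can be added, and contexts are added variable by variable:
\begin{align*}
[c<I]\mu\uplus[c<J]\mu\{I+c/c\}&=[c<I+J]\mu,\\
\textstyle\sum_{a<I}\,[b<J]\mu\{\sum_{d<a}J\{d/a\}+b/c\}&=\textstyle[c<\sum_{a<I}J]\mu.
\end{align*}
Judgements have the form $\phi;\Phi;\Gamma\vdash_Wt:\sigma$, where $W$ is the \emph{weight}. The weight and the indices in types must be defined whenever $\Phi$ and the bounds of the enclosing modalities hold.

In the rules we omit the common prefix $\phi;\Phi$. A premise preceded by $(\Psi)$ has $\Psi$ added to its constraints, and the newly bounded variables added to $\phi$. An inequality is a premise saying that it holds under every assignment satisfying the constraints. Subtyping is defined by\footnote{In \cite{DG} the last rule is printed with $a<I$ in its premise. We use $a<J$, as in \cite{DP13}; otherwise $\sub$ would not be transitive, which the proofs in \cite{DG} require. The two versions agree when the bounds are equal, the only case needed for Corollary~\ref{cor:every}.}
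$$\frac{K\le I\quad J\le H}{\Nat[I,J]\sub\Nat[K,H]}\qquad
\frac{[a<J]\sigma'\sub[a<I]\sigma\quad\tau\sub\tau'}{[a<I]\sigma\lin\tau\sub[a<J]\sigma'\lin\tau'}\qquad
\frac{J\le I\quad(a<J)\ \sigma\sub\tau}{[a<I]\sigma\sub[a<J]\tau}.$$
The typing rules are
\begin{gather*}
\frac{1\le I\quad\sigma\{0/a\}\sub\tau}{\Gamma,x:[a<I]\sigma\vdash_Wx:\tau}\,\rl V\qquad
\frac{\Nat[n]\sub\tau}{\Gamma\vdash_W\num n:\tau}\,\rl N\qquad
\frac{\Gamma,x:[a<I]\sigma\vdash_Wt:\tau}{\Gamma\vdash_W\lambda x.t:[a<I]\sigma\lin\tau}\,\rl L\\[1.5ex]
\frac{\Gamma\vdash_Wt:\Nat[I,J]\quad\Nat[I+1,J+1]\sub\tau}{\Gamma\vdash_W\suc(t):\tau}\,\rl S\\[1.5ex]
\frac{\begin{gathered}\Gamma\vdash_Jt:[a<I]\sigma\lin\tau\qquad(a<I)\ \Delta\vdash_Ku:\sigma\\
\textstyle\Sigma\sub\Gamma\uplus\sum_{a<I}\Delta\qquad W\ge J+I+\sum_{a<I}K\end{gathered}}{\Sigma\vdash_Wtu:\tau}\,\rl A\\[1.5ex]
\frac{\begin{gathered}\Gamma\vdash_Kt:\Nat[I,J]\qquad(I\le0)\ \Delta\vdash_Hu:\tau\qquad(J\ge1)\ \Delta\vdash_Hu':\tau\\
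\Sigma\sub\Gamma\uplus\Delta\qquad W\ge K+H\end{gathered}}{\Sigma\vdash_W\ifz tu{u'}:\tau}\,\rl F\\[1.5ex]
\frac{\begin{gathered}(b<M)\ \Gamma,x:[a<I]\sigma\vdash_Kt:\tau\qquad(b<M,\,a<I)\ \tau\{\fc b{b+1}aI+b+1/b\}\sub\sigma\\
\textstyle\tau\{0/b\}\sub\mu\qquad\Sigma\sub\sum_{b<M}\Gamma\qquad\fc b01I\le M,M'\qquad W\ge(M'\mnu1)+\sum_{b<M}K\end{gathered}}{\Sigma\vdash_W\fix x.t:\mu}\,\rl R
\end{gather*}
together with a rule \rl P for $\pre$, which is \rl S with $\mnu$ in place of $+$.

The system $\dl(\LL)$ allows only terms of $\LL$ in the typing judgements of a derivation. Thus $\dl(\LL_\EE)$ is the system of~\cite{DG}.

\subsection{Instances}\label{sec:instances}

Once the index variables have values, a modal type is just a list. \emph{Finite types} and lists are
$$s::=[l,h]\mid A\lin s,\qquad A::=\langle s_0,\dots,s_{n-1}\rangle,$$
with $l,h\in\NN$. We write $|A|$ for the length of $A$, $A(j)$ for its entries, and $AB$ for concatenation. Subtyping is the preorder given by
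\begin{itemize}
\item $[l,h]\sub[l',h']$ if $l'\le l$ and $h\le h'$;
\item $A\lin s\sub A'\lin s'$ if $A'\sub A$ and $s\sub s'$;
\item $A\sub B$ if $|A|\ge|B|$ and $A(j)\sub B(j)$ for all $j<|B|$.
\end{itemize}
Finite contexts $G,D$ assign lists to variables, and are concatenated and compared variable by variable. \emph{Finite derivations} use the following rules.
\begin{itemize}
\item[\rl V] $G\vdash_wx:s$ if $G(x)\sub\langle s\rangle$.
\item[\rl N] $G\vdash_w\num n:s$ if $[n,n]\sub s$.
\item[\rl L] $G\vdash_w\lambda x.t:A\lin s$ if $G,x:A\vdash_wt:s$.
\item[\rl S] $G\vdash_w\suc(t):s$ if $G\vdash_wt:[l,h]$ and $[l+1,h+1]\sub s$. Rule \rl P is the same with $\mnu$.
\item[\rl A] $G\vdash_wtu:s$ if $G'\vdash_vt:A\lin s$ and $D_j\vdash_{v_j}u:A(j)$ for $j<|A|$, where $G\sub G'D_0\cdots D_{|A|-1}$ and $w\ge v+|A|+\sum_jv_j$.
\item[\rl F] $G\vdash_w\ifz tu{u'}:s$ if $G'\vdash_vt:[l,h]$, $D\vdash_{v'}u:s$ in case $l=0$, and $D\vdash_{v'}u':s$ in case $h\ge1$, where $G\sub G'D$ and $w\ge v+v'$.
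\item[\rl R] $G\vdash_w\fix x.t:s$ if there is an ordered tree with nodes $0,\dots,m-1$ in preorder, with a premise $D_b,x:A_b\vdash_{v_b}t:s_b$ for each node, such that: node $b$ has $|A_b|$ children; $s_d\sub A_b(j)$ when $d$ is child number $j$ of $b$; $s_0\sub s$; $G\sub D_0\cdots D_{m-1}$; and $w\ge m-1+\sum_bv_b$.
\end{itemize}
A derivation records all the data mentioned in its rules.

The \emph{instance} $\sigma^\rho$ of a type is obtained by evaluating its indices, with $([a<I]\sigma)^\rho$ the list of the types $\sigma^{\rho[a\mapsto j]}$ for $j<I^\rho$. The instances of a judgement $\phi;\Phi;\Gamma\vdash_Wt:\sigma$ are the judgements $\Gamma^\rho\vdash_{W^\rho}t:\sigma^\rho$ with $\rho\models\Phi$.

\begin{lem}[Instantiation]\label{lem:inst}
A subtyping judgement is derivable if and only if all its instances hold. Every instance of a derivable typing judgement has a finite derivation, obtained by instantiating the given derivation.
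\end{lem}
\begin{proof}
The first claim is an induction on types. For the second, both sums of modal types become concatenations, so each rule other than \rl R becomes its finite counterpart. In \rl R, use the tree described by $I$. It has $m=(\fc b01I)^\rho$ nodes, and child number $a$ of $b$ is $\fc b{b+1}aI+b+1$. Discard the premises with $b\ge m$. This only shortens the concatenated context and lowers the required weight.
\end{proof}

\begin{lem}[Subsumption]\label{lem:subs}
From a finite derivation of $G\vdash_wt:s$, and from $G'\sub G$, $s\sub s'$ and $w\le w'$, a finite derivation of $G'\vdash_{w'}t:s'$ can be computed in polynomial time.
\end{lem}
\begin{proof}
By induction on the derivation. The new context and weight are absorbed by the side conditions of \rl V, \rl N, \rl A, \rl F and \rl R, and are passed to the premise of the other rules. The new type is absorbed by \rl V, \rl N, \rl S, \rl P and \rl R. It is passed to the premise of \rl L, to the first premise of \rl A, and to the branches of \rl F. Each judgement is changed at most once.
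\end{proof}

\section{Exact Intensional Soundness}

To speak of completeness as an equivalence, we need the exact operational meaning of weights and bounds. They count variable lookups.

\subsection{The Machine and Its Specifications}

A \emph{closure} $c=(t,e)$ is a term with an environment $e$ that maps variables to closures. A configuration is a closure together with a stack $\xi$. The machine of~\cite{DG} has the transitions
\begin{align*}
(tu,e,\xi)&\to(t,e,(u,e)\cdot\xi),&(\lambda x.t,e,c\cdot\xi)&\to(t,e[x\mapsto c],\xi),\\
(x,e,\xi)&\to(e(x),\xi),&(\fix x.t,e,\xi)&\to(t,e[x\mapsto(\fix x.t,e)],\xi),\\
(\suc(t),e,\xi)&\to(t,e,\suc\cdot\xi),&(\num n,e,\suc\cdot\xi)&\to(\num{n+1},e,\xi),\\
(\pre(t),e,\xi)&\to(t,e,\pre\cdot\xi),&(\num n,e,\pre\cdot\xi)&\to(\num{n\mnu1},e,\xi),\\
(\num0,e',(u,u',e)\cdot\xi)&\to(u,e,\xi),&(\num{n+1},e',(u,u',e)\cdot\xi)&\to(u',e,\xi),
\end{align*}
and $(\ifz tu{u'},e,\xi)\to(t,e,(u,u',e)\cdot\xi)$. A run \emph{returns} $n$ if it reaches $\num n$ with an empty stack. The transition for a variable is a \emph{lookup} of $e(x)$.

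To run a closed term $t$ on closed arguments $u_1,\dots,u_k$, we start from $(t,\varepsilon,c_1\cdots c_k)$ with $c_i=(u_i,\varepsilon)$. The closure $c_i$ has \emph{colour} $i$, and every closure created by the machine has colour $0$. The \emph{cost} of the run is the vector in $\NN^{k+1}$ counting the lookups of each colour. Vectors are compared componentwise. We write $\one_i$ for the unit vector of colour $i$, and $\one_c$ for that of the colour of $c$.

Lookups control the running time, as shown in~\cite{DG}. We repeat the argument. Let $|t|$ count $2$ for each $\suc$ or $\pre$ and $1$ for every other constructor, and put $S=|t|+\sum_i|u_i|$. Measure a configuration by the sizes of its current term and of the terms on its stack, with $1$ for each $\suc$ or $\pre$ on the stack. Stored closures contain only subterms of the initial terms, so a lookup raises this measure by less than $S$. Every other transition lowers it. Hence
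\begin{equation}\label{eq:time}
\text{a run with $\ell$ lookups has at most $S(\ell+1)$ steps.}
\end{equation}

A \emph{specification} is a judgement
\begin{equation}\label{eq:spec}
\phi;\Phi;\emptyset\vdash_Wt:[b<J_1]\Nat[I_1]\lin\cdots\lin[b<J_k]\Nat[I_k]\lin\Nat[K,H],
\end{equation}
where $k\ge0$, $b$ is not free in any $I_i$, and all the index terms are defined under $\Phi$. It is \emph{valid} if, for every $\rho\models\Phi$, the run of $t$ on the numerals for $I_1^\rho,\dots,I_k^\rho$ returns a number in $[K^\rho,H^\rho]$ at cost at most $(W^\rho,J_1^\rho,\dots,J_k^\rho)$.

\subsection{Realizability and Soundness}

We define relations $\Vdash_\bw$ by induction on finite types.
\begin{itemize}
\item $c\Vdash_\bw A_1\lin\cdots\lin A_r\lin[l,h]$ if, whenever $c_i\Vdash_{\bw_i}A_i$ for all $i$, the configuration $(c,c_1\cdots c_r)$ returns a number in $[l,h]$ at cost at most $\bw+\sum_i\bw_i$.
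\item $c\Vdash_\bw A$ if there are $\bw_j$ with $c\Vdash_{\bw_j}A(j)$ for all $j<|A|$ and $|A|\one_c+\sum_j\bw_j\le\bw$.
\end{itemize}
We say that $c$ \emph{realizes} a type or list if this holds for some $\bw$. By induction on types, both relations are preserved when $\bw$ grows and when the type is replaced by a supertype. Moreover, $c\Vdash_\bw AB$ implies $c\Vdash_{\bw'}A$ and $c\Vdash_{\bw''}B$ for some $\bw'+\bw''\le\bw$.

\begin{lem}[Adequacy]\label{lem:adeq}
Let $G\vdash_wt:s$ be derivable, and let $e(x)\Vdash_{\bw_x}G(x)$ for each free variable $x$ of $t$. Then $(t,e)\Vdash_{w\one_0+\sum_x\bw_x}s$.
\end{lem}
\begin{proof}
By induction on the derivation. Where a rule divides its context among the premises, we divide the vectors $\bw_x$ accordingly.
\begin{itemize}
\item Case \rl N is immediate. In case \rl V, the lookup costs $\one_{e(x)}$ and is followed by a run of $e(x)$, which realizes $G(x)(0)\sub s$. Both costs are covered by $\bw_x$.
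\item In case \rl L, one transition binds the first argument, and the induction hypothesis applies.
\item In case \rl A, the new closure $(u,e)$ has colour $0$. By induction it realizes $A$ with weight $(|A|+\sum_jv_j)\one_0$ plus the shares of the $D_j$. Now apply the hypothesis for the function.
\item In cases \rl S, \rl P and \rl F, the first premise gives a run that returns some $n\in[l,h]$. The same transitions can be made on top of any stack. This settles \rl S and \rl P. In \rl F, $n=0$ implies $l=0$ and $n\ge1$ implies $h\ge1$, so the branch taken has a premise.
\item In case \rl R, write $c=(\fix x.u,e)$ for the closure, and let $\bw_d$ be the share of $D_d$. Let $\mathbf u_b$ be the sum of $v_d\one_0+\bw_d$ over the nodes $d$ of the subtree at $b$, plus $\one_0$ for each of its edges. We show $c\Vdash_{\mathbf u_b}s_b$ from the leaves up. The children $d$ of $b$ show that $c$ realizes $A_b$ with weight $|A_b|\one_0+\sum_d\mathbf u_d$. After the unfolding transition, the hypothesis for premise $b$ gives the claim. Finally take $b=0$.\qedhere
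\end{itemize}
\end{proof}

\begin{thm}[Exact Soundness]\label{thm:sound}
Every derivable specification is valid.
\end{thm}
\begin{proof}
The $i$-th input closure realizes the instance of $[b<J_i]\Nat[I_i]$ with weight $J_i^\rho\one_i$. Apply Lemmas~\ref{lem:inst} and~\ref{lem:adeq}.
\end{proof}

\section{Relative Completeness}

We first turn runs into finite derivations, then turn families of finite derivations into a single derivation over $\LL$. A simulation of Turing machines will give the converse.

\subsection{Subject Expansion in Polynomial Time}

A finite derivation is \emph{tight} if its intervals are singletons, its subtyping and weight conditions are equalities, and its leaves have weight $0$ and no context entry other than the one used by \rl V. We extend this notion to the machine.

A tight typing of a closure $(t,e)$ at $s$ consists of a tight derivation of some $G\vdash_wt:s$ and a tight typing of each $e(x)$ at $G(x)$. Its weight is $w\one_0$ plus the weights of the latter typings. A tight typing of $c$ at a list $A$ consists of one tight typing for each entry. Its weight is $|A|\one_c$ plus their weights. For stacks:
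\begin{itemize}
\item the empty stack is typed at any $[n,n]$;
\item $c\cdot\xi$ is typed at $A\lin s$ by typing $c$ at $A$ and $\xi$ at $s$;
\item $\suc\cdot\xi$ and $\pre\cdot\xi$ are typed at $[n,n]$ by typing $\xi$ at $[n+1,n+1]$ and $[n\mnu1,n\mnu1]$, respectively;
\item $(u,u',e)\cdot\xi$ is typed at $[n,n]$ by typing, at a common $s$, the stack $\xi$ and the closure of the branch selected by $n$.
\end{itemize}
A configuration is typed by typing its closure and its stack at the same type. The weight of a stack or configuration is the sum of the weights of its parts.

\begin{lem}[Subject Expansion]\label{lem:exp}
Suppose that a simply typed configuration returns $n$ in $N$ steps. Then it has a tight typing, with the bottom of the stack typed at $[n,n]$, whose weight is the cost of the run. For a fixed initial term $t$, the derivation for $t$ in this typing is computable in time polynomial in $N$ and the size of the configuration.
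\end{lem}
\begin{proof}
Type the last configuration with \rl N, and undo the transitions one at a time.
\begin{itemize}
\item \emph{Lookup of $x$.} We have a typing of $e(x)$ at some $s$. Use it for the environment of the leaf $x:\langle s\rangle\vdash_0x:s$. The weight grows by $\one_{e(x)}$.
\item \emph{Abstraction.} We have $G,x:A\vdash_wu:s$, with the closure bound to $x$ typed at $A$. Apply \rl L and move that typing to the stack.
\item \emph{Application.} We have $G\vdash_vu:A\lin s$, and from the stack we have $D_j\vdash_{v_j}u':A(j)$ for $j<|A|$. The same environment is typed at $G$ and at every $D_j$. Apply \rl A and concatenate the typings of the environment. The summand $|A|\one_0$ moves from the stack into the weight of the rule.
\item \emph{Fixpoint.} We have $G,x:A\vdash_vu:s$, and the binding of $x$ gives $D_j\vdash_{v_j}\fix x.u:A(j)$ for $j<|A|$. Each of these ends with \rl R. Place their trees, in order, under a new root carrying the first derivation. This is a tight instance of \rl R with context $GD_0\cdots D_{|A|-1}$ and weight $v+|A|+\sum_jv_j$. Concatenate the typings of the environment as before.
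\item \emph{Pushing $\suc$, $\pre$ or a pair of branches.} Apply \rl S, \rl P or \rl F. For \rl F, the stack supplies the only branch premise that a singleton guard requires, and the typings of the environment are again concatenated.
\item \emph{Popping $\suc$ or $\pre$ at $\num m$.} The current derivation is a leaf \rl N. Replace it by the leaf for $\num m$ and extend the typing of the stack.
\item \emph{Selecting a branch at $\num m$.} Move the typing of the branch to the stack, and type $\num m$ with \rl N.
\end{itemize}
Only the first case changes the weight, so the weight equals the cost.

Each step adds at most one rule instance and at most one type constructor. The entries of a context list correspond to distinct leaves \rl V, so such a list has length at most $N$. Every list inside a type was a context list when its arrow was created, so the same bound applies. The endpoints of intervals are numerals met in the run, and they exceed the initial numerals by at most $N$. Hence the construction takes polynomial time if environments and types are stored with sharing. The types in the derivation for $t$ refine finitely many fixed simple types. They have bounded depth, so they still have polynomial size when written out in full.
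\end{proof}

\subsection{Uniformization}

Let $\Phi$ consist of constraints over $\LL$. A family $(d_\rho)_{\rho\models\Phi}$ of finite objects is \emph{readable in $\LL$} if, for every polynomial-time function $f(d,\vec n)$ with values in $\NN$, there is a term $I\in\LL$ with variables in $\phi,\vec b$ such that
$$I^{\rho[\vec b\mapsto\vec n]}=f(d_\rho,\vec n)\qquad\text{for all $\rho\models\Phi$ and all $\vec n$.}$$
Readability is preserved by strengthening $\Phi$. It is also preserved by passing to the family $F(d_\rho,n)$ over $\phi,b;\Phi$, for $F$ computable in polynomial time. The empty family is readable.

\begin{lem}[Uniformizing Types]\label{lem:unitype}
A readable family of finite types refining one simple type is the family of instances of a type over $\LL$. The same holds for lists and modal types.
\end{lem}
\begin{proof}
By induction on the simple type. The endpoints of an interval are given by terms. The length of a list is given by a term $I$, and its entries form a readable family over $\phi,a;\Phi,a<I$. For an arrow, treat the two sides separately.
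\end{proof}

\begin{lem}[Uniformizing Derivations]\label{lem:unif}
If the instances of a judgement over $\LL$ have a readable family $(d_\rho)$ of finite derivations, then the judgement is derivable in $\dl(\LL)$.
\end{lem}
\begin{proof}
By induction on the term. All the $d_\rho$ end with the same rule. We construct premises over $\LL$ whose instances are the premises of the $d_\rho$, and for which the required sums of contexts are defined. The subderivations form readable families, so these premises are derivable by induction. The side conditions hold in every instance, so they hold by Lemma~\ref{lem:inst}.
\begin{itemize}
\item Rules \rl V and \rl N have no typing premise, and the premise of \rl L is determined by the conclusion. For \rl S and \rl P, take the type of the premise from Lemma~\ref{lem:unitype}.
\item For \rl A, uniformize the list $A$ as $[a<I]\sigma$, and choose terms for $v$ and $v_a$. For each variable $x$, uniformize the concatenation $G'(x)D_0(x)\cdots D_{|A|-1}(x)$ as a modal type with bound variable $c$ and body $\mu$. Choose terms $P$ for $|G'(x)|$ and $Q$ for $|D_a(x)|$. Put $\mu'=\mu\{P+c/c\}$ and
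$$\Gamma(x)=[c<P]\mu,\qquad\Delta(x)=[b<Q]\mu'\{\textstyle\sum_{d<a}Q\{d/a\}+b/c\}.$$
These have the shapes needed for $\Gamma\uplus\sum_{a<I}\Delta$, and their instances are $G'(x)$ and $D_a(x)$.
\item For \rl F, uniformize the type of the guard as $\Nat[I,J]$, and choose terms for $v$ and $v'$. Uniformize $G'(x)D(x)$ with body $\mu$, and put $\Gamma(x)=[c<P]\mu$ and $\Delta(x)=[c<Q]\mu\{P+c/c\}$, where $P,Q$ give the two lengths. An assignment $\rho\models\Phi$ satisfies $I\le0$, or $J\ge1$, exactly when $d_\rho$ has the corresponding branch premise. A branch that never occurs is covered by the empty family.
\item For \rl R, let $M=M'$ be a term for the number of nodes. Over $\phi,b;\Phi,b<M$, uniformize $A_b$ as $[a<I]\sigma$ and $s_b$ as $\tau$, and choose a term $K$ for $v_b$. Uniformize $D_0(y)\cdots D_{m-1}(y)$ with body $\mu$, choose $Q$ for $|D_b(y)|$, and put $\Gamma(y)=[a<Q]\mu\{\sum_{d<b}Q\{d/b\}+a/c\}$. The term $I$ lists the numbers of children in preorder. So $\fc b01I=M$, and $\fc b{b+1}aI+b+1$ is child number $a$ of $b$.\qedhere
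\end{itemize}
\end{proof}

The forest cardinalities in the last case are bounded by $M$. By~\eqref{eq:forest} and Lemma~\ref{lem:arith} they are definable in $\LL$, so the side conditions use no more expressive power than the judgements.

\subsection{Polynomial Time on Krivine's Machine}

Call-by-name evaluation does not share results, so simulating a Turing machine efficiently takes a little care. We represent a stack of symbols by a function from positions to symbols, with $0$ as the blank:
$$\nil=\lambda j.\num0,\qquad\push_m(y)=\lambda j.\ifz j{\num m}{y\,\pre(j)},\qquad\mathtt{pop}(y)=\lambda j.y\,\suc(j).$$
A \emph{tape of height $0$} is a closure of $\nil$. A \emph{tape of height $h+1$} is a closure of $\push_m(y)$, $\mathtt{pop}(y)$ or $y$, where $y$ is bound to a tape of height $h$. A binary word is stored by pushing its bits in order, the bit $m$ being the symbol $m+1$.

\begin{lem}[Simulation]\label{lem:sim}
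Let $X$ be a polynomial-time set of binary words. There is a closed term $\dec_X$ which, on a tape storing $\gamma$, returns $0$ if $\gamma\in X$ and $1$ otherwise, in time polynomial in the height. Put
\begin{align*}
\load_X=\fix f.\lambda i.\lambda y.\;&\mathtt{ifz}\ i\ \mathtt{then}\ \dec_X\,y\ \mathtt{else}\\
&\ifz z{f\,\pre(i)\,\push_1(y)}{f\,\pre(i)\,\push_2(y)}.
\end{align*}
If $x$ is bound to $\num n$, and the successive lookups of $z$ yield the bits of a word $\gamma$ of length $n$, then $\load_X\,x\,\nil$ gives the same answer in time polynomial in $n$.
\end{lem}
\begin{proof}
A tape of height $h$ applied to $\num0$ returns its top symbol in $O((h+1)^2)$ steps. Indeed, the request descends at most $h$ levels. At each level it is evaluated at most once and acquires at most one more $\suc$ or $\pre$.

Take a two-stack machine deciding $X$ in polynomial time, and program it as $\fix r.\lambda q.\lambda y.\lambda y'.B$. The body $B$ is a finite tree of conditionals on iterated predecessors of $q$, $y\,\num0$ and $y'\,\num0$. A leaf is an answer or a call $r\,\num{q'}\,Y\,Y'$, where $Y$ and $Y'$ push to, pop or keep $y$ and $y'$. The state is always a numeral, and each call raises the heights by one. So $T$ moves from height $h$ take $O((T+1)(h+T+1)^2)$ steps. This gives $\dec_X$. Finally, $\load_X$ builds a tape of height $n$ storing $\gamma$ in $O((n+1)^2)$ steps.
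\end{proof}

\subsection{Relative Completeness for Functions and Functionals}

\begin{thm}[Exact Criterion for Functions]\label{thm:main}
For an index language $\LL$, the following are equivalent.
\begin{enumerate}
\item A specification over $\LL$ is derivable in $\dl(\LL)$ if and only if it is valid.
\item Every closed term $t:\Nat\to\Nat$ that runs in polynomial time has some typing of the form $a;\emptyset;\emptyset\vdash_Wt:[b<J]\Nat[a]\lin\Nat[K,H]$ in $\dl(\LL)$.
\item $\LL$ defines every function in $\FP$.
\end{enumerate}
\end{thm}
\begin{proof}
$(3)\Rightarrow(1)$. One direction is Theorem~\ref{thm:sound}. Suppose that \eqref{eq:spec} is valid, and let $\rho\models\Phi$. By~\eqref{eq:time}, the run has at most $(|t|+k)(W^\rho+\sum_iJ_i^\rho+1)$ steps. Lemma~\ref{lem:exp} gives a tight derivation of
$$\vdash_wt:A_1\lin\cdots\lin A_k\lin[n,n],$$
where $n$ is the result and the $i$-th input closure is typed at $A_i$. A tight typing of a numeral has weight zero and the corresponding singleton type. Hence all entries of $A_i$ are $[I_i^\rho,I_i^\rho]$, and $(w,|A_1|,\dots,|A_k|)$ is the cost. By validity and Lemma~\ref{lem:subs}, we obtain a derivation $d_\rho$ of the instance of~\eqref{eq:spec}.

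The derivation $d_\rho$ is computed in polynomial time from the values of $W,\vec J,\vec I,K,H$; we make the algorithm total by stopping it when its time bound is exceeded. For a polynomial-time $f$, the number $f(d_\rho,\vec n)$ is therefore a function in $\FP$ of these values and $\vec n$. This function is defined by a term of $\LL$, into which we substitute $W,\vec J,\vec I,K,H$. So the family is readable, and Lemma~\ref{lem:unif} applies.

$(1)\Rightarrow(2)$. Let the polynomial $p(a)$ bound the running time, and let $n_0$ bound the numerals in $t$. The specification with $W=J=p(a)$, $K=0$ and $H=a+n_0+p(a)$ is valid.

$(2)\Rightarrow(3)$. First let $f:\NN\to\{0,1\}$ be in $\FP$. Take $X=\{\gamma:f(|\gamma|)=0\}$, and let $P$ be $\load_X\,x\,\nil$ with $\num0$ substituted for $z$. Then $P$ computes $f(x)$ in polynomial time, so the term~\eqref{eq:twice} runs in polynomial time and has a typing as in (2). The derivation ends with \rl F followed by \rl L. Let $\Nat[I,I']$ be the type of the outer guard. The only possible free variable of $I$ is $a$.

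Let $\rho$ send $a$ to $n$. The numeral $\num n$ realizes the list for $x$, and hence both parts into which \rl F divides it. Adequacy for the guard gives $I^\rho\le f(n)$. If $I^\rho=0$, the first branch has a premise. That branch then terminates by adequacy, which forces $f(n)=0$. Thus $I^\rho=f(n)$ for all $n$, and $I$ defines $f$.

Predicates of several variables reduce to this case through the pairing function $a+\sum_{c<a+b+1}c$. Finally, any $f\in\FP$ is bounded by a polynomial $p$, and $f(\vec a)=\sum_{b<p(\vec a)}[b<f(\vec a)]$.
\end{proof}

\begin{cor}[Completeness for Every Equational Program]\label{cor:every}
Let $\EE$ be any equational program. A specification is derivable in $\dl(\LL_\EE)$ if and only if it is valid. In particular, for every closed $t:\Nat\to\cdots\to\Nat$ there are index terms $K$ and $(W,J_1,\dots,J_k)$ that define its result and its exact cost, as partial functions, such that
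$$\vec a;\;0\le K;\;\emptyset\vdash_Wt:[b<J_1]\Nat[a_1]\lin\cdots\lin[b<J_k]\Nat[a_k]\lin\Nat[K].$$
The constraint can be dropped when $t$ is total.
\end{cor}
\begin{proof}
The result and the cost are partial recursive functions of the inputs. Apply Lemma~\ref{lem:forest} and Theorem~\ref{thm:main}.
\end{proof}

Since $W+\sum_iJ_i$ is at most the number of steps, the total cases with $k=0$ and $k=1$ are the two completeness theorems of~\cite{DG}, now with no hypothesis on $\EE$.

The argument does not depend on the inputs being numerals. Fix a closed term $t$ of any simple type $T_1\to\cdots\to T_k\to\Nat$, and an algorithm that maps each $n$ to a tuple $\vec u_n$ of closed terms of types $T_1,\dots,T_k$. The tuples need not have a common shape.

\begin{thm}[Relative Completeness for Functionals]\label{thm:functionals}
Let $\LL$ define $\FP$, and let $\Phi$, $N$ and $C$ be over $\LL$. Suppose that, for every $\rho\models\Phi$, the computation of $\vec u_{N^\rho}$ and the run of $t$ on it both end within $C^\rho$ steps. Then $\dl(\LL)$ derives a single judgement $\phi;\Phi;\emptyset\vdash_Wt:\sigma$ with the following property. For each $\rho\models\Phi$, we have $\sigma^\rho=A_1\lin\cdots\lin A_k\lin[n,n]$, where $n$ is the result of the run. Moreover, the $i$-th argument has finite derivations of each type $A_i(j)$, with weights $w_{ij}$ such that $W^\rho+\sum_{i,j}(1+w_{ij})$ is exactly the number of lookups.
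\end{thm}
\begin{proof}
Lemma~\ref{lem:exp} gives a tight typing of each initial configuration, and it has the stated properties. Its derivation for $t$ is computable in polynomial time from $N^\rho$ and $C^\rho$, so these derivations form a readable family. Readability gives $W$, Lemma~\ref{lem:unitype} gives $\sigma$, and Lemma~\ref{lem:unif} gives the derivation.
\end{proof}

Over any $\LL_\EE$, we may let $\vec u_n$ enumerate all tuples, take $N=a$, let $C$ define the partial recursive time bound, and take $\Phi=\{0\le C\}$. One derivation then covers every terminating application of $t$.

\section{On Arbitrary Judgements}\label{sec:all}

We now consider all judgements. No notion of validity that depends only on results and costs can coincide with derivability for them. To see this, compare
$$\lambda f.\ifz{(\lambda z.z)(f\,\num0)}{f\,\num1}{\num0}\qquad\text{and}\qquad\lambda f.(\lambda z.\ifz z{f\,\num1}{\num0})(f\,\num0).$$
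After binding $f$, both terms make four transitions, one of them a lookup of $z$, and reach the same configuration up to an unused binding. The first has the type $[b<2]([c<1]\Nat[b]\lin\Nat[0])\lin\Nat[0]$. The second does not, at any weight: the argument $f\,\num0$ needs entry $0$ of the list, and \rl A then leaves no entry for $f\,\num1$.

We therefore take the finite system, which does not mention indices, as the standard of comparison. Call $\LL$ \emph{complete for all judgements} if every judgement over $\LL$ whose instances all have finite derivations is derivable in $\dl(\LL)$. By Lemma~\ref{lem:inst}, no index language can derive more than this.

\subsection{Small Derivations}

Finite derivations can contain arbitrarily long lists of unused types. The next lemma removes them.

\begin{lem}[Small Derivations]\label{lem:small}
Fix a term $t$ and its simple typing. If $G\vdash_wt:s$ has a finite derivation, it has one of size polynomial in the size of the judgement.
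\end{lem}
\begin{proof}
Let $B$ bound $w$, the numerals of $t$, and the lengths and endpoints in $G$ and $s$. All weights in the derivation are at most $w$. Each occurrence of a subterm is the subject of at most $w+1$ judgements. This follows by induction, since $\sum_j(v_j+1)\le w$ in \rl A and $\sum_b(v_b+1)\le w+1$ in \rl R. So there are at most $|t|(B+1)$ judgements, and only the types need shrinking.

Give every entry of every context list an \emph{origin} in $\NN$. In the conclusion, and in the list of the variable bound by \rl L or \rl R, the origin of an entry is its position. When a rule compares its context with a concatenation, entry $j$ of the concatenation inherits the origin of entry $j$ of the context. Otherwise origins pass to the premise unchanged. Origins within a list are distinct. Let $S$ consist of $0,\dots,B$ and the origins of the entries used by leaves \rl V. Then $|S|\le(|t|+1)(B+1)$.

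From every list inside a type, at every depth, delete the entries whose position is not in $S$. From every context list, delete the entries whose origin is not in $S$. The conclusion is unchanged. Subtyping conditions are preserved, because corresponding entries are deleted on both sides. The entry used by each \rl V survives. In \rl L, positions and origins agree. The argument lists of \rl A and the lists $A_b$ of \rl R have length at most $w$ and lose no entries. So the result is a derivation, and its lists have length at most $|S|$. Its types have bounded depth, so it contains polynomially many intervals.

Finally, let $Z$ consist of $0,\dots,B$ and the numbers $n\mnu1,n,n+1$ for all endpoints $n$. Replace each endpoint by the number of smaller elements of $Z$. This map is strictly increasing on $Z$, fixes $0,\dots,B$, and commutes with $+1$ and $\mnu1$ on endpoints. It therefore preserves the conclusion and every rule, and it makes the endpoints polynomially small.
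\end{proof}

\subsection{Total Search}

A family $(\alpha_\rho)_{\rho\models\Phi}$ of binary words, with $\Phi$ over $\LL$, is \emph{definable} if the length of $\alpha_\rho$ and its $c$-th bit are given by terms of $\LL$. A \emph{search problem} is a polynomial-time relation $Q(\alpha,\beta)$ in which $|\beta|$ is polynomially bounded in $|\alpha|$; such a $\beta$ is a \emph{solution} for $\alpha$. We say that $\LL$ is \emph{closed under total search} if, for every search problem, every definable family of words that all have solutions has a definable family of solutions.

\begin{lem}\label{lem:expsearch}
If $\LL$ defines $2^a$, then it is closed under total search.
\end{lem}
\begin{proof}
The Kalm\'ar elementary functions are generated by substitution from $a+b$, $a\bmod b$, $a^2$ and $2^a$ (see \cite{Mar}, and \cite{PSS} for a refinement). So $\LL$ defines them all. The code $2^{|\alpha|}+\sum_{c<|\alpha|}\alpha(c)2^c$ of a definable word is given by a term. The length and the bits of the least solution are elementary functions of this code, by exhaustive search.
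\end{proof}

\begin{lem}[Search Suffices]\label{lem:suff}
If $\LL$ is closed under total search, it is complete for all judgements.
\end{lem}
\begin{proof}
First, every definable family $(\alpha_\rho)$ is readable. Indeed, the words $1^{n_1}0\cdots1^{n_r}0\alpha_\rho$ form a definable family. For a polynomial-time $f$, the word of $f(\alpha_\rho,\vec n)$ ones is the unique solution of a search problem on them, so its length is given by a term.

Now take a judgement over $\LL$ with derivable instances. Its weight and types contain finitely many index terms $I(\vec b)$, where $\vec b$ lists the variables of the enclosing modalities. Using Lemma~\ref{lem:arith}, extend each by $0$ outside its range. Let $B$ be one plus the sum of all their values within range; it is given by a term. Let $\alpha_\rho$ be $1^B0$, followed by the tables of the bits $[c<I(\vec b)]$ for $\vec b,c<B$ in lexicographic order. This family is definable by means of quotients and remainders, and the instance at $\rho$ is computable from $\alpha_\rho$ in polynomial time.

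Finite derivations can be checked in polynomial time. By Lemma~\ref{lem:small}, finding a small derivation of the instance is a search problem that has a solution for every $\alpha_\rho$. So there is a definable, hence readable, family of derivations. Apply Lemma~\ref{lem:unif}.
\end{proof}

\begin{lem}[Search Is Necessary]\label{lem:nec}
If $\LL$ is complete for all judgements, it is closed under total search.
\end{lem}
\begin{proof}
Let $Q$ be a search problem, and let $(\alpha_\rho)_{\rho\models\Phi}$ be a definable family of words that have solutions. By padding both words with a suffix $10\cdots0$, we may assume that $Q(\alpha,\beta)$ implies $|\beta|=|\alpha|$. Adding and removing such suffixes preserves definability.

\emph{Solutions as subsequences.} Let $\bar\alpha$ be obtained from $\alpha$ by replacing $0$ with $101$ and $1$ with $110$. Put $X=\{\bar\alpha\bar\beta:Q(\alpha,\beta)\}$ and $\zeta_\rho=\bar\alpha_\rho(1010)^{|\alpha_\rho|}$. Choose terms $K$ for $|\zeta_\rho|$, $Z$ for its $c$-th bit, and $N$ for $6|\alpha_\rho|$. If $\beta$ is a solution for $\alpha_\rho$, then $\bar\alpha_\rho\bar\beta$ is a subsequence of $\zeta_\rho$. Conversely, let $\gamma\in X$ be a subsequence of length $N^\rho$. It has $4|\alpha_\rho|$ ones, as many as $\zeta_\rho$, so only zeros are omitted. Every block begins with a one and contains two ones, so each block of $\gamma$ lies within the corresponding block of $\zeta_\rho$. Hence $\gamma=\bar\alpha_\rho\bar\beta$ for a solution $\beta$, whose bits are the middle bits of the last $|\alpha_\rho|$ blocks. It therefore suffices to define such a subsequence $\gamma$.

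\emph{The judgement.} Let $p$ be a polynomial bounding the time in Lemma~\ref{lem:sim}, and consider
\begin{equation}\label{eq:guess}
\phi;\Phi;\;x:[c<p(N)]\Nat[N],\;z:[c<K]\Nat[Z]\;\vdash_{p(N)}\;\load_X\,x\,\nil:\Nat[0].
\end{equation}
We show that its instances are derivable. Fix $\rho$, put $n=N^\rho$, and choose a subsequence $\gamma\in X$ of length $n$. Run the term with $x$ bound to $\num n$, and with $z$ bound to an oracle whose successive lookups yield the bits of $\gamma$. The run returns $0$. The proof of Lemma~\ref{lem:exp} applies unchanged if a typing of the numeral yielded counts as a typing of the oracle.

In the resulting tight derivation, the tree of the rule \rl R for $\load_X$ is a path $0,\dots,n$ with one node per iteration. At node $j<n$, the list for $z$ has the single entry $[\gamma(j),\gamma(j)]$. Leaves may carry unused context entries. So at each node $j<n$ we add, to the leaf for the guard $i$, the omitted entries of $\zeta_\rho$ that lie just before the $j$-th retained one. At node $n$ we add the final omitted entries to that leaf. After concatenation, the list for $z$ is the whole of $\zeta_\rho$. Lemma~\ref{lem:subs} then gives the instance of~\eqref{eq:guess}.

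\emph{The indices of a derivation.} By hypothesis, \eqref{eq:guess} has a derivation in $\dl(\LL)$. Its last two rules are \rl A, and above their first premises stands \rl R, with bound $M$ and branching term $I$. The body is typed under $b<M$ by two rules \rl L and two nested rules \rl F, with guards $i$ and $z$. The derivation provides the following terms of $\LL$:
\begin{itemize}
\item $J$, the upper endpoint in the type of the guard $i$;
\item $P$ and $P'$, the bounds for $z$ in the contexts of the body and of the guard $i$;
\item $O$, the sum of the bounds for $f$ in the contexts of the two guards, defined when $J\ge1$.
\end{itemize}
Fix $\rho$ again and instantiate the derivation. Call a node $b$ of the tree \emph{active} if $J(b)\ge1$. At an active node the guard $z$ is typed, so $P'(b)<P(b)$. Its type contains the bit of $\zeta_\rho$ at position
$$\mathrm{pos}(b)=\textstyle\sum_{d<b}P(d)+P'(b).$$
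Hence the branch selected by this bit has a premise. In that branch, the head variable $f$ uses entry $O(b)$ of its list. So $b$ has a child number $O(b)$, which we call $\mathrm{next}(b)$. Put $b_0=0$. While $b_j$ is active, put $b_{j+1}=\mathrm{next}(b_j)$ and $\gamma(j)=\zeta_\rho(\mathrm{pos}(b_j))$.

\emph{The word $\gamma$ lies in $X$.} We claim that for each $j\le n$ the node $b_j$ exists and has a type $A\lin B\lin[l,0]$, where $A$ is realized by a closure returning $n-j$ and $B$ by a tape storing $\gamma(0)\cdots\gamma(j-1)$. For $j=0$, apply adequacy to the premises for the arguments $x$ and $\nil$, and use subtyping.

Suppose the claim holds for $j<n$. Adequacy for the guard $i$ gives $J(b_j)\ge n-j\ge1$, so $b_j$ is active. In the branch selected by $\gamma(j)$, the head $f$ has a type $A'\lin B'\lin[l,0]$. The only free variables of its arguments are $i$ and $y$. By adequacy, the closures of $\pre(i)$ and $\push_{\gamma(j)+1}(y)$ realize $A'$ and $B'$. The type of $b_{j+1}$ is a subtype of that of the head, which proves the claim for $j+1$.

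At $b_n$ the type of the guard $i$ contains $0$, so $\dec_X\,y$ is typed with $[l,0]$. By adequacy it returns $0$. Thus $\gamma=\gamma(0)\cdots\gamma(n-1)$ lies in $X$. The nodes $b_j$ increase and $P'(b_j)<P(b_j)$, so the positions increase strictly. Hence $\gamma$ is a subsequence of $\zeta_\rho$.

\emph{The word $\gamma$ is definable.} The size $\mathrm{sz}(d)$ of the subtree at $d$ and the node $\mathrm{next}(d)$ are given by forest cardinalities bounded by $M$. By~\eqref{eq:forest} and Lemma~\ref{lem:arith}, both are definable in $\LL$. A node $b$ lies in the subtree at $d$ iff $d\le b<d+\mathrm{sz}(d)$. Now $b_j$ is the unique $b<\mathrm{sz}(0)$ that has exactly $j$ proper ancestors, each of them an active node $d$ with $b$ in the subtree at $\mathrm{next}(d)$. By Lemma~\ref{lem:arith}, $b_j$ and $\gamma(j)$ are given by terms of $\LL$.
\end{proof}

\begin{thm}[Exact Criterion for All Judgements]\label{thm:all}
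For an index language $\LL$, the following are equivalent.
\begin{enumerate}
\item $\LL$ is complete for all judgements.
\item Every judgement over $\LL$ that is derivable in $\dl(\LL')$ for some index language $\LL'\supseteq\LL$ is derivable in $\dl(\LL)$.
\item $\LL$ is closed under total search.
\end{enumerate}
These conditions hold whenever $\LL$ defines $2^a$. In particular, they hold for $\LL_\EE$ for every $\EE$.
\end{thm}
\begin{proof}
Lemmas~\ref{lem:suff} and~\ref{lem:nec} give $(1)\Leftrightarrow(3)$, and Lemma~\ref{lem:inst} gives $(1)\Rightarrow(2)$. The last two statements follow from Lemmas~\ref{lem:expsearch} and~\ref{lem:forest}. For $(2)\Rightarrow(1)$, let $\LL'$ be generated by $\LL$ and a symbol for $2^a$; it is complete for all judgements.
\end{proof}

\section{Index Languages and Implicit Computational Complexity}\label{sec:icc}

By Corollary~\ref{cor:every}, weakening $\EE$ alone does not shrink the class of typable first-order programs. One must also restrict forest cardinalities. When this is done, the typable programs can be described exactly.

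\begin{cor}\label{cor:icc}
Let $\LL$ define $\FP$, and let all its terms be total. A closed first-order term has a derivable specification in $\dl(\LL)$, with $\phi=\{a_1,\dots,a_k\}$, inputs $\Nat[a_i]$ and no constraints, if and only if its running time is bounded by a function definable in $\LL$.
\end{cor}
\begin{proof}
A typing gives the bound $(|t|+k)(W+\sum_iJ_i+1)$, by Theorem~\ref{thm:sound} and~\eqref{eq:time}. Conversely, let $T$ bound the time and let $n_0$ bound the numerals in $t$. The specification with $W=J_i=T$, $K=0$ and $H=\sum_ia_i+n_0+T$ is valid, so Theorem~\ref{thm:main} applies.
\end{proof}

Let $\mathtt{acc}(e,n,m)$ be $1$ if the $e$-th Turing machine accepts the unary input $n$ within $m$ steps, and $0$ otherwise. This function is in $\FP$, and each unary predicate in $\FP$ has the form $\mathtt{acc}(e,a,p(a))$. By the last paragraph of the proof of Theorem~\ref{thm:main}, the index language $\LL_{\mathtt{acc}}$ generated by this one symbol defines exactly $\FP$. It is thus the least expressive language that is complete for specifications. In the sense of Corollary~\ref{cor:icc}, it types exactly the polynomial-time \emph{programs}. In the same way, the language generated by $2^a$ types exactly the programs that run in elementary time.

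These examples cannot be improved without a collapse of complexity classes. Terms built only from $0$, $1$, $+$, $\mnu$ and sums can be evaluated in space linear in the binary length of their arguments. If this least index language were complete for specifications, then $\mathbf E\subseteq\mathbf{DSPACE}(n)$, and so $\mathbf{EXP}=\mathbf{PSPACE}$ by padding. If $\LL_{\mathtt{acc}}$ were complete for all judgements, then every unary language in $\mathbf{NP}\cap\mathbf{coNP}$ would be in $\mathbf P$, since one could search for a witness of either answer. This would give $\mathbf E=\mathbf{NE}\cap\mathbf{coNE}$.

\section{Related Work}

The type system, the machine, the bound~\eqref{eq:time}, and the plan of combining subject expansion with uniformization are due to Dal Lago and Gaboardi~\cite{DG}. That the weight changes only at lookups is already visible in their proofs. Dal Lago and Petit transferred relative completeness to call-by-value~\cite{DP12}. They also gave an inference algorithm that applies at all types and generates an equational program for each term~\cite{DP13}; it is the closest precedent for Theorem~\ref{thm:functionals}. Wuttke~\cite{Wut} treats both evaluation orders through call-by-push-value, and Rajani et al.~\cite{RGGH} obtain relative completeness for an amortized type theory by embedding \dl. To our knowledge, none of these works gives a necessary and sufficient condition on a fixed index language.

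The finite system of Section~\ref{sec:instances} is an ordered, affine form of non-idempotent intersection types. The connection between such types and the running time of Krivine's machine is due to de Carvalho~\cite{dC}, and Mazza, Pellissier and Vial~\cite{MPV} give a general account of affine variants. Realizability with resource annotations is used by Dal Lago and Hofmann~\cite{DH}. Total NP search problems were singled out by Megiddo and Papadimitriou~\cite{MP}.

For Hoare logic, Apt, Bergstra and Meertens~\cite{ABM} asked the corresponding question: which classes of assertions contain all the intermediate assertions needed for their own specifications? They showed that decidable assertions do not, but that they do once an auxiliary coordinate is allowed. Blass and Gurevich~\cite{BG} strengthened the negative result. In \dl\ the cost bounds play the role of that auxiliary coordinate. They are part of every specification, and this is why polynomial-time functions suffice.

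\end{document}
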